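\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\bh}{\boldsymbol{B}(\mathcal{H})}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Normality from a single relation between moduli of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B20; Secondary 47A10, 47A11, 47B15}
\keywords{normal operator, quasinormal operator, paranormal operator, Putnam inequality, Berger--Shaw inequality, subscalar operator, operator equation}

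\begin{abstract}
A single equation $A^{*n}A^n=(A^*A)^n$, $n\geq2$, does not force a bounded operator $A$ to be quasinormal. We prove that it forces $A$ to be normal if the range of $A$ is dense, or if the spectrum of $A$ has area zero. In the second case the inequality $\|Ax\|^n\leq\|A^nx\|\|x\|^{n-1}$ suffices, so Putnam's theorem extends from hyponormal operators to all paranormal and $n$-paranormal operators. Moreover, every paranormal operator $A$ lies within distance $(\area\sigma(A)/\pi)^{1/2}$ of a hyponormal operator with the same spectrum, satisfies an inequality of Berger--Shaw type, and is subscalar.
\end{abstract}
\maketitle

\section{Introduction}

A bounded operator $A$ on a complex Hilbert space $\hh$ is \textit{quasinormal} if it commutes with $A^*A$. By a theorem of M. R. Embry \cite{embry}, this happens exactly when
\begin{equation}\label{one}
A^{*n}A^n=(A^*A)^n
\end{equation}
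for every positive integer $n$. M. Uchiyama \cite{uch} and P. Pietrzycki \cite{red} found finite sets of exponents which suffice, and Pietrzycki \cite{two} has recently proved that any two distinct exponents greater than $1$ will do. One exponent is never enough, as Z. J. Jab{\l}o\'nski, I. B. Jung and J. Stochel showed in \cite[Example 5.5]{jjs}.

Equation \eqref{one} says that $|A^n|=|A|^n$. By H\"older's inequality, the weaker relation $|A^n|^{2/n}\geq|A|^2$ already gives
\begin{equation}\label{para}
\|Ax\|^n\leq\|A^nx\|\,\|x\|^{n-1},\qquad x\in\hh.
\end{equation}
We call an operator satisfying \eqref{para} \textit{$n$-paranormal} (many authors say $(n-1)$-paranormal). For $n=2$ these are the \textit{paranormal} operators of V. Istr\u{a}\c{t}escu and T. Furuta \cite{isy,fur}. They include the operators of \textit{class A}, defined by $|A^2|\geq|A|^2$, and in particular the \textit{hyponormal} ones, defined by $A^*A\geq AA^*$. This paper is concerned with the following question: when does one relation \eqref{one}, or merely \eqref{para}, force $A$ to be normal?

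Two kinds of partial answers are known. The first assumes that the range is large. One equation \eqref{one} implies normality for bounded injective bilateral weighted shifts \cite[Theorem 3.3]{single}, while for general invertible operators the three equations with exponents $m$, $n$ and $m+n$ are used in \cite{red}.

The second kind assumes that the spectrum is small. Compact solutions of \eqref{one} are normal \cite{uch}, and so are paranormal operators which are compact \cite{isy} or have countable spectrum \cite{qiu}. For hyponormal operators one has much stronger theorems. C. R. Putnam \cite{putnam} proved that area zero of the spectrum implies normality. C. A. Berger and B. I. Shaw \cite{bs} estimated the trace of the self-commutator by that area, and M. Putinar \cite{putinar} proved that hyponormal operators are subscalar. Putnam's theorem was extended to $p$-hyponormal operators in \cite{ci}, and to class A by M. Ch\=o and T. Yamazaki \cite{cy}, who used an explicit transform into hyponormal operators (see also \cite{mary} for the class $A(k)$). Operators of class A are also subscalar \cite{jkl}. These extensions start from an operator inequality between moduli, which \eqref{para} does not supply. For paranormal operators and their relatives, normality criteria involving adjoints or powers are given in \cite{ando,sk}, roots of quasinormal operators are treated in \cite{zy}, and Bishop's property $(\beta)$ is studied in \cite{ut}. To our knowledge, none of the three theorems above has been extended to paranormal operators.

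We show that an $n$-paranormal operator whose spectrum has area zero is normal, for every $n\geq2$ (cf. Theorem \ref{zero}). In particular, it is selfadjoint if its spectrum is real. For $n=2$ we prove more. Every paranormal operator has a hyponormal companion with the same spectrum (cf. Theorem \ref{char}). This yields inequalities of Putnam and Berger--Shaw type (cf. Theorem \ref{ineq}) and subscalarity (cf. Theorem \ref{sub}). For $n\geq3$ the argument is different and gives no such estimates. Finally, we show that $A$ is normal if and only if it satisfies \eqref{one} for one $n\geq2$ and $\ker A^*\subset\ker A$ (cf. Theorem \ref{dense}). This contains the results on bilateral shifts and invertible operators quoted above. Sections 3, 4 and 5 are independent of each other.

\section{Preliminaries}

All operators are bounded, and $\bh$ is the algebra of operators on $\hh$. Inner products are linear in the first variable. We write $|A|=(A^*A)^{1/2}$, $\re A=\frac12(A+A^*)$ and $\im A=\frac1{2i}(A-A^*)$. Recall that $A$ is invertible if $\re A\geq cI$ for some $c>0$. The Hilbert--Schmidt norm and inner product carry the subscript $2$. The unit circle is denoted by $\mathbb{T}$, and $\area$ is planar Lebesgue measure.

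We need the operator Fej\'er--Riesz theorem in degree one, and Putnam's inequality.

\begin{theorem}[cf. \cite{ros}]\label{fr}
If $Q_0,Q_1\in\bh$ and $Q(\zeta)=\bar\zeta Q_1^*+Q_0+\zeta Q_1\geq0$ for all $\zeta\in\mathbb{T}$, then there are $P_0,P_1\in\bh$ such that $Q(\zeta)=|P_0+\zeta P_1|^2$ on $\mathbb{T}$.
\end{theorem}

\begin{theorem}[cf. \cite{putnam}]\label{put}
If $T$ is hyponormal, then $\pi\|T^*T-TT^*\|\leq\area\sigma(T)$.
\end{theorem}

By a \textit{Herglotz function} we mean a holomorphic function with nonnegative imaginary part on the unit disc or on the upper half-plane. On the disc, scalar Herglotz functions belong to the Hardy space $H^{1/2}$ by Smirnov's theorem. J. Neuwirth and D. J. Newman proved that a function in $H^{1/2}$ with nonnegative boundary values is constant. Together with a conformal map, this gives the following statement.

\begin{theorem}[cf. \cite{nn}]\label{nn}
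If the boundary values of a difference of two scalar Herglotz functions are real and bounded from below almost everywhere, then this difference is a real constant.
\end{theorem}

We also use the construction of S. K. Berberian \cite{ber}. Fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$. Bounded sequences in $\hh$, with the inner product $\lim_{\mathcal U}\langle x_k,y_k\rangle$ and modulo null vectors, form a Hilbert space $\hh^\circ$. Termwise action defines a unital $*$-homomorphism $A\mapsto A^\circ$. Thus $\sigma(A^\circ)\subset\sigma(A)$, and $A^\circ$ satisfies \eqref{para} if $A$ does.

\section{A characterization of paranormality}

We call $T\in\bh$ a \textit{companion} of $A\in\bh$ if
\begin{equation}\label{comp}
TT^*\leq A^*A=\re(T^*A).
\end{equation}
A hyponormal operator is a companion of itself.

\begin{lemma}\label{prop}
Let $T$ be a companion of $A$. Then
\begin{equation}\label{self}
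T^*T-TT^*=|T-A|^2+(A^*A-TT^*),
\end{equation}
and for every $z\in\mathbb{C}$,
\begin{equation}\label{key}
2\re\big((T-z)^*(A-z)\big)\geq|A-z|^2+|(T-z)^*|^2.
\end{equation}
Consequently, $T$ is hyponormal and $\sigma(T)=\sigma(A)$.
\end{lemma}

\begin{proof}
By \eqref{comp}, $|T-A|^2=T^*T-A^*A$. This gives \eqref{self}, and both summands there are positive. Inequality \eqref{key} follows from \eqref{self} and the identities
\begin{gather*}
2\re\big((T-z)^*(A-z)\big)=|A-z|^2+|T-z|^2-|T-A|^2,\\
|T-z|^2=|(T-z)^*|^2+T^*T-TT^*.
\end{gather*}
If $A-z$ or $T-z$ is invertible, then the right side of \eqref{key} is bounded below by a positive multiple of $I$. Hence $(T-z)^*(A-z)$ is invertible, and so is the other factor.
\end{proof}

The starting point of the next proof is T. Ando's description \cite{ando} of paranormality:
\begin{equation}\label{pencil}
s^2A^{*2}A^2-2stA^*A+t^2I\geq0,\qquad s,t\in\mathbb{R}.
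\end{equation}

\begin{theorem}\label{char}
An operator is paranormal if and only if it has a companion. Every companion is hyponormal and has the same spectrum as the given operator.
\end{theorem}

\begin{proof}
If \eqref{comp} holds, then $\|Ax\|^2\leq\|T^*Ax\|\|x\|\leq\|A^2x\|\|x\|$.

Conversely, let $A$ be paranormal. For $s=\cos\theta$ and $t=\sin\theta$, the left side of \eqref{pencil} is a trigonometric polynomial of degree at most one in $\zeta=e^{2i\theta}$. By Theorem \ref{fr} it equals
\[
|e^{-i\theta}P_0+e^{i\theta}P_1|^2=|sC-tV|^2,
\]
where $C=P_0+P_1$ and $V=i(P_0-P_1)$. Comparing coefficients, we get
\[
C^*C=A^{*2}A^2,\qquad V^*V=I,\qquad\re(V^*C)=A^*A.
\]
By the first equality, $C=WA^2$ for a partial isometry $W$. Put $T=A^*W^*V$. Then $TT^*\leq A^*A$ and $T^*A=V^*C$, so $T$ is a companion of $A$. The last assertion is contained in Lemma \ref{prop}.
\end{proof}

Recall that $A$ is \textit{$k$-multicyclic} if there are $x_1,\dots,x_k\in\hh$ such that the vectors $f(A)x_i$, where $f$ is rational with poles off $\sigma(A)$, span a dense subspace.

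\begin{theorem}\label{ineq}
Let $A$ be paranormal, let $T$ be a companion of $A$, and put $\alpha=\frac1\pi\area\sigma(A)$. Then:
\begin{itemize}
\item[(i)] $\|A-T\|^2\leq\alpha$ and $\|A^*A-AA^*\|\leq3\|A\|\sqrt\alpha$;
\item[(ii)] if $A$ is $k$-multicyclic, then $\|A-T\|_2^2\leq\tr(T^*T-TT^*)\leq k\alpha$, and $A^*A-AA^*$ is a Hilbert--Schmidt operator.
\end{itemize}
\end{theorem}

\begin{proof}
Put $G=A^*A-TT^*\geq0$. Note that $\|T\|\leq\|A\|$, $\alpha\leq\|A\|^2$ and
\begin{equation}\label{sc}
A^*A-AA^*=G+(T-A)T^*+A(T-A)^*.
\end{equation}

(i) Lemma \ref{prop} and Theorem \ref{put} give $|T-A|^2+G\leq\alpha I$. Now use \eqref{sc}.

(ii) We adapt D. Voiculescu's proof \cite{voi} of the Berger--Shaw theorem. Let $(w_j)$ list a countable dense subset of $\mathbb{C}\setminus\sigma(A)$, each point infinitely often, and let $q_j(z)=(z-w_1)\cdots(z-w_j)$. Let $P=P_j$ be the projection onto the span of the vectors $p(A)q_j(A)^{-1}x_i$, where $p$ is a polynomial of degree at most $2j$, and put $Q=I-P$. Then $P_j$ increases to $I$, and the projection $F$ onto $\ran QAP$ has rank at most $k$. By \eqref{comp},
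\begin{align*}
\|PTP\|_2^2&\leq\|AP\|_2^2-\tr PGP,\\
\|PAP\|_2^2&=\|AP\|_2^2-\|QAP\|_2^2,\\
\re\langle PAP,PTP\rangle_2&=\|AP\|_2^2-\re\langle QAP,FTP\rangle_2.
\end{align*}
Therefore
\begin{align*}
\|P(T-A)P\|_2^2+\tr PGP&\leq2\re\langle QAP,FTP\rangle_2-\|QAP\|_2^2\\
&\leq\|FTP\|_2^2\leq k\|A\|^2.
\end{align*}
Letting $j\to\infty$ and using \eqref{self}, we obtain $\tr(T^*T-TT^*)\leq k\|A\|^2$.

Next we fill the complement of the spectrum, as in \cite{bs}. Take finitely many disjoint closed discs in $\{|z|<\|A\|\}\setminus\sigma(A)$, with centres $z_i$ and radii $\rho_i$. Put $B=\bigoplus_i(z_i+\rho_iS)$, where $S$ is the unilateral shift of multiplicity $k$. The operator $A\oplus B$ has norm $\|A\|$ and companion $T\oplus B$. It is $k$-multicyclic by Runge's theorem, since its summands are $k$-multicyclic and have disjoint spectra. The estimate just proved gives
\[
\tr(T^*T-TT^*)+k\sum_i\rho_i^2\leq k\|A\|^2.
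\]
By Vitali's covering theorem, $\sum_i\rho_i^2$ can be made arbitrarily close to $\|A\|^2-\alpha$. An appeal to \eqref{self} and \eqref{sc} finishes the proof.
\end{proof}

In contrast to Theorem \ref{put}, the self-commutator of a paranormal operator can be as large as the square root of the area.

\begin{ex}
For small $\varepsilon>0$ let
\[
K=\begin{bmatrix}1&0\\0&4\end{bmatrix},\qquad
H=\begin{bmatrix}1+\varepsilon^2&\varepsilon\\ \varepsilon&4+\varepsilon^2\end{bmatrix}.
\]
Define $A$ on $\ell^2(\mathbb{Z},\mathbb{C}^2)$ by $(Ax)_{k+1}=W_kx_k$, where $W_k=K^{1/2}$ for $k<0$ and $W_k=H^{1/2}$ for $k\geq0$. Condition \eqref{pencil} reduces to $H-2tI+t^2K^{-1}\geq0$ for real $t$. This holds because $(t-1)^2+\frac14(t-4)^2\geq1$. Thus $A$ is paranormal, $\|A\|\leq3$ and $\|A^*A-AA^*\|=\|H-K\|\geq\varepsilon$.

The eigenvalues of $H$ are $h_1=1+O(\varepsilon^2)$ and $h_2=4+O(\varepsilon^2)$. Let $v$ be an eigenvector for $h_1$. The lines $\mathbb{C}K^{k/2}v$ for $k<0$ and $\mathbb{C}v$ for $k\geq0$ define an invariant subspace. In the resulting triangular form of $A$, the diagonal entries are scalar bilateral shifts. The weights of the $j$th one tend in modulus to $j$ at $-\infty$ and to $\sqrt{h_j}$ at $+\infty$. Hence $\sigma(A)$ lies in two annuli of width $O(\varepsilon^2)$, and $\area\sigma(A)=O(\varepsilon^2)$.
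\end{ex}

A Hilbert space operator is \textit{scalar of order $m$} if it has a continuous unital functional calculus on $C^m(\mathbb{C})$. An operator similar to a restriction of such an operator to a closed invariant subspace is \textit{subscalar of order $m$}.

\begin{theorem}\label{sub}
Every paranormal operator is subscalar of order $4$.
\end{theorem}

\begin{proof}
We use the model of Putinar \cite{putinar}, with \eqref{key} in place of hyponormality. Let $T$ be a companion of $A$ and let $\Omega\supset\sigma(A)$ be an open disc. Write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega,\hh)$. Let $\mathcal{W}$ be the completion of $C^\infty(\overline\Omega,\hh)$ in the norm $\|f\|_{\mathcal W}^2=\sum_{j=0}^4\|\db^jf\|_\Omega^2$. Multiplication by $z$ on $\mathcal{W}/\overline{(A-z)\mathcal{W}}$ is scalar of order $4$. The map sending $h\in\hh$ to the class of the constant function $h$ intertwines $A$ with this operator. It remains to show that the map is bounded below, that is,
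\[
\|h\|\leq C\|g\|_{\mathcal W}\quad\text{whenever}\quad g=h-(A-z)f,\quad f\in C^\infty(\overline\Omega,\hh).
\]
Here and below, $C$ denotes constants independent of $f$ and $h$.

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\sigma(A)$, and put $F=\chi f+(1-\chi)(A-z)^{-1}h$. This function is smooth on $\mathbb{C}$, is holomorphic off the support of $\chi$, and vanishes at infinity. Moreover,
\begin{equation}\label{AF}
(A-z)F=h-\chi g.
\end{equation}
For $j=1,2$, apply \eqref{key} to the vector $\db^jF(z)$ and integrate by parts:
\begin{align*}
\|(T-z)^*\db^jF\|_\Omega^2&\leq-2\re\int_\Omega\big\langle\db^j(\chi g),\db^j((T-z)F)\big\rangle\\
&\leq2\|\partial^j\db^j(\chi g)\|_\Omega\|(T-z)F\|_\Omega\leq C\|g\|_{\mathcal W}\|F\|_\Omega.
\end{align*}
In the last step we used $\|\partial^j\db^j(\chi g)\|_\Omega=\|\db^{2j}(\chi g)\|_\Omega$, which follows from Plancherel's theorem.

The function $\Psi=F+(T-z)^*\db F$ vanishes at infinity and satisfies $\db\Psi=(T-z)^*\db^2F$. It is therefore the Cauchy transform of $(T-z)^*\db^2F$, and so $\|\Psi\|_\Omega\leq C\|(T-z)^*\db^2F\|_\Omega$. It follows that $\|F\|_\Omega^2\leq C\|g\|_{\mathcal W}\|F\|_\Omega$. Hence $\|F\|_\Omega\leq C\|g\|_{\mathcal W}$, and \eqref{AF} gives the required bound for $\|h\|$.
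\end{proof}

\begin{rem}
Subscalar operators have property $(\beta)$. By \cite{ep}, a paranormal operator whose spectrum has nonempty interior therefore has a nontrivial invariant subspace.
\end{rem}

\section{Spectra of area zero}

In this section $A$ is $n$-paranormal, $n\geq2$. We put $r=n-1$, $B_j=A^{*j}A^j$ and
\[
L(\lambda)=\sum_{j=1}^r\lambda^{1-j}B_j-r\lambda I,\qquad
\lambda\in\Lambda:=\{\lambda\neq0\colon|\arg\lambda|<\pi/r\}.
\]
For $n=2$ this is $A^*A-\lambda I$. If $\lambda\in\Lambda$ and $\im\lambda>0$, then $\im L(\lambda)\leq-r(\im\lambda)I$. Hence $R(\lambda)=L(\lambda)^{-1}$ exists on $\Lambda\setminus\mathbb{R}$, $R(\bar\lambda)=R(\lambda)^*$, and
\begin{equation}\label{herg}
\im\langle R(\lambda)y,y\rangle\geq(\im\lambda)\|R(\lambda)y\|^2,\qquad
\|R(\lambda)\|\leq\frac1{\im\lambda}\qquad(\im\lambda>0).
\end{equation}
Thus $w\mapsto R(w^{1/r})$ is an operator-valued Herglotz function. Take its Nevanlinna representation, and note that for $t>0$ the function $(t^r-\lambda^r)^{-1}-(rt^{r-1}(t-\lambda))^{-1}$ is holomorphic on $\Lambda$. We obtain a positive operator-valued measure $M$ on $(0,\infty)$, bounded on compact sets, such that for every compact interval $J\subset(0,\infty)$ the function
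\begin{equation}\label{rep}
R(\lambda)-\int_J\frac{M(dt)}{t-\lambda},\qquad\lambda\in\Lambda\setminus\mathbb{R},
\end{equation}
extends holomorphically to the interior of $J$. The measure $M$ replaces the spectral measure of $A^*A$; compare the local spectral functions of \cite{lmm}. Our aim is the relation $AM(dt)A^*=tM(dt)$, from which normality will be deduced.

\begin{lemma}\label{meas}
The following assertions hold:
\begin{itemize}
\item[(i)] $L(t)M(dt)=0$, that is, $\sum_{j=1}^rB_j\int_\omega t^{-j}M(dt)=rM(\omega)$ for every relatively compact Borel set $\omega\subset(0,\infty)$;
\item[(ii)] $M(\cdot)y=0$ if and only if $Ay=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiply \eqref{rep} on the left by $L(\lambda)$. Since $L(\lambda)R(\lambda)=I$ and $(L(\lambda)-L(t))/(t-\lambda)$ is holomorphic, $\int_J(t-\lambda)^{-1}L(t)M(dt)$ extends holomorphically to the interior of $J$. Now apply the Stieltjes inversion formula.

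(ii) If $Ay=0$, then $R(\lambda)y=-y/(r\lambda)$, so $M(\cdot)y=0$. It remains to show that $y=0$ if $M(\cdot)y=0$ and $y\perp\ker A$. In this case $x(\lambda)=\lambda R(\lambda)y$ extends holomorphically to $\Lambda$, and $\|x(\lambda)\|\leq|\lambda|\|y\|/|\im\lambda|$. Apply the submean inequality to $\log\|x\|$ on the circles $|\lambda-t|=\kappa t$, with a fixed small $\kappa>0$. It shows that $x$ is bounded on $(0,\infty)$.

Put $\Gamma(t)=t^{-1}L(t)$. Then $\Gamma(t)x(t)=y$, and the function
\[
g(t)=\langle x(t),y\rangle=\sum_{j=1}^rt^{-j}\|A^jx(t)\|^2-r\|x(t)\|^2
\]
is real and bounded. In particular $\|Ax(t)\|^2=O(t)$. Since $y\in\overline{\ran A^*}$, we get $g(t)\to0$ as $t\to0$. As $t\to\infty$, we have $\Gamma(t)\to-rI$ and $g(t)\to-\|y\|^2/r$. But $g'(t)=-\langle\Gamma'(t)x(t),x(t)\rangle\geq0$. Hence $y=0$.
\end{proof}

\begin{lemma}\label{ker}
Let $z\in\mathbb{T}\setminus\sigma(A)$, $Y_z=(A+z)(A-z)^{-1}$ and $L=L(1)$. Then $\re(LY_z)\geq0$, and $A$ maps $\ker L$ unitarily onto itself.
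\end{lemma}

\begin{proof}
We have $A^*LA-L=B_n-nB_1+rI$. Thus, for $x=(A-z)v$,
\begin{align*}
\re\langle Y_zx,Lx\rangle&=\langle LAv,Av\rangle-\langle Lv,v\rangle
=\|A^nv\|^2+r\|v\|^2-n\|Av\|^2\\
&\geq n(\|A^nv\|\|v\|^r)^{2/n}-n\|Av\|^2\geq0,
\end{align*}
by the arithmetic--geometric mean inequality and \eqref{para}. So $\re(LY_z)\geq0$.

If $Lx=0$, then equality holds throughout. This has two consequences. First, $\re(LY_z)x=0$, that is, $LY_zx=0$. Second, $\|A^nv\|=\|v\|=\|Av\|$, so $\re\langle Y_zx,x\rangle=\|Av\|^2-\|v\|^2=0$. Thus $\ker L$ is invariant for $Y_z$, and the restriction is skew-adjoint. The claim follows from $A=z(Y_z+I)(Y_z-I)^{-1}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{bdry}
Let $t>0$ be such that $\sigma(A)\cap\{|z|^2=t\}$ has arc length zero. Let $y_0\in\hh$ and $y_1=A^*y_0$. Suppose that the finite limit
\[
\beta(u,v)=\lim_{\varepsilon\downarrow0}\langle R(t+i\varepsilon)u,v\rangle
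\]
exists for all $u,v$ in the span of $y_0,y_1$. Then $\beta(y_1,y_1)-t\beta(y_0,y_0)\in[0,\infty)$.
\end{lemma}

\begin{proof}
Replacing $A$ by $t^{-1/2}A$ replaces $R(\lambda)$ by $tR(t\lambda)$, so we may assume $t=1$. Put $L=L(1)$ and $K=-L'(1)=rI+\sum_{j=1}^r(j-1)B_j$. By Lemma \ref{ker} applied to $A^\circ$, the restriction $V$ of $A^\circ$ to $\mathcal{K}=\ker L^\circ$ is unitary. Its spectrum consists of approximate eigenvalues of $A^\circ$, so $\sigma(V)\subset\sigma(A)$. The compression of each $B_j^\circ$ to $\mathcal{K}$ is $I$. Hence the compression of $K^\circ$ is $cI$, where $c=r(r+1)/2$.

Let $u$ be in the span of $y_0,y_1$, and put $x_k=R(1+i/k)u$. By \eqref{herg}, $\|x_k\|^2=O(k)$. Thus $(k^{-1/2}x_k)$ defines a vector $\xi(u)\in\hh^\circ$, which depends linearly on $u$. Taylor's formula gives
\[
u=Lx_k-\frac ikKx_k+O(k^{-3/2}).
\]
Therefore $\xi(u)\in\mathcal{K}$, and for each fixed $Y\in\bh$,
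\begin{equation}\label{tay}
\langle Yx_k,u\rangle=\langle Yx_k,Lx_k\rangle+\frac ik\langle Yx_k,Kx_k\rangle+O(k^{-1}).
\end{equation}
With $Y=I$, the imaginary part of \eqref{tay} yields
\begin{equation}\label{imb}
\im\beta(u,u)=c\|\xi(u)\|^2.
\end{equation}
Now let $z\in\mathbb{T}\setminus\sigma(A)$, $Y=Y_z$ and $u=(A-z)^*y_0=y_1-\bar zy_0$. Then $Y_z^*u=y_1+\bar zy_0$. Write $\xi_j=\xi(y_j)$ and $S_z=i(V+z)(V-z)^{-1}$, a selfadjoint operator on $\mathcal{K}$. The real part of \eqref{tay} and Lemma \ref{ker} yield
\begin{equation}\label{reb}
\re\beta(y_1-\bar zy_0,y_1+\bar zy_0)\geq c\big\langle S_z(\xi_1-\bar z\xi_0),\xi_1-\bar z\xi_0\big\rangle.
\end{equation}
Put $\eta=\xi_1-V^*\xi_0$. We have $\xi_1-\bar z\xi_0=\eta+(V^*-\bar z)\xi_0$ and $S_z(V^*-\bar z)=-i(V^*+\bar z)$. Hence the inner product in \eqref{reb} equals
\begin{equation}\label{exp}
\langle S_z\eta,\eta\rangle+2\im\langle(V^*+\bar z)\xi_0,\eta\rangle+2\im\big(\bar z\langle V\xi_0,\xi_0\rangle\big).
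\end{equation}
The last two terms, and the left side of \eqref{reb}, are bounded in $z$. So $\langle S_z\eta,\eta\rangle$ is real and bounded from above on $\mathbb{T}\setminus\sigma(A)$, a set of full measure. For $|z|<1$ the same formula defines a Herglotz function, whose value at $0$ is $i\|\eta\|^2$. Theorem \ref{nn}, applied to its negative, shows that $\eta=0$.

Consequently $\|\xi_1\|=\|\xi_0\|$, and $\beta(y_1,y_1)-\beta(y_0,y_0)$ is real by \eqref{imb}. This number is the mean over $\mathbb{T}$ of the left side of \eqref{reb}. By \eqref{exp}, the mean of the right side is $0$.
\end{proof}

\begin{lemma}\label{cov}
If $\area\sigma(A)=0$, then $AM(dt)A^*=tM(dt)$.
\end{lemma}

\begin{proof}
Fix $y_0\in\hh$ and put $y_1=A^*y_0$. We must show that the real measure
\[
\nu(dt)=\langle M(dt)y_1,y_1\rangle-t\langle M(dt)y_0,y_0\rangle
\]
vanishes. By the theorems of Fubini and Fatou, Lemma \ref{bdry} applies for almost every $t>0$. So the function $\varphi(\lambda)=\langle R(\lambda)y_1,y_1\rangle-\lambda\langle R(\lambda)y_0,y_0\rangle$ satisfies $\varphi(t+i0)\geq0$ almost everywhere on $(0,\infty)$. Let $J\subset(0,\infty)$ be a compact interval. By \eqref{rep}, $\varphi(\lambda)-\int_J(s-\lambda)^{-1}\nu(ds)$ extends holomorphically to the interior of $J$, and it is real there by symmetry.

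Take a smooth function $\chi\geq0$ on $\mathbb{R}$ supported in the interior of $J$, and put $\Psi(\lambda)=\int_J(s-\lambda)^{-1}\chi(s)\nu(ds)$. Then
\[
\Psi(t+i\varepsilon)=\chi(t)\int_J\frac{\nu(ds)}{s-t-i\varepsilon}+\int_J\frac{\chi(s)-\chi(t)}{s-t-i\varepsilon}\,\nu(ds).
\]
The last integral is uniformly bounded and has a real limit as $\varepsilon\downarrow0$. Hence the boundary values of $\Psi$ are real and bounded from below almost everywhere on $\mathbb{R}$. Since $\Psi$ is a difference of two Herglotz functions, it is constant by Theorem \ref{nn}. Thus $\chi\nu=0$.
\end{proof}

\begin{theorem}\label{zero}
Let $n\geq2$. An $n$-paranormal operator whose spectrum has area zero is normal. In particular, $A$ is normal if $A^{*n}A^n\geq(A^*A)^n$ and $\area\sigma(A)=0$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since the L\"owner--Heinz inequality gives $|A^n|^{2/n}\geq|A|^2$. To prove the first, fix a compact interval $J\subset(0,\infty)$. By Naimark's theorem there are a Hilbert space $\mathcal{E}$, a spectral measure $E$ on $J$ acting in $\mathcal{E}$, and an operator $X\colon\mathcal{E}\to\hh$ such that $M(\omega)=XE(\omega)X^*$ for Borel sets $\omega\subset J$, and the vectors $E(\omega)X^*y$ are total in $\mathcal{E}$. Put $Z=\int_Jt\,E(dt)$.

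\textsc{Step} 1. \textit{There is a normal operator $N$ with $N^*N=Z$ and $AX=XN$.}

By Lemma \ref{cov}, the formula $VE(\omega)Z^{1/2}X^*y=E(\omega)X^*A^*y$ defines an isometry $V$ on $\mathcal{E}$ which commutes with $E$. For $N=Z^{1/2}V^*$ we have $AX=XN$, so it suffices to show that $V$ is unitary. If $V^*e=0$, then for small $|z|$ the vector $e(z)=\sum_{k\geq0}z^kZ^{-k/2}V^ke$ satisfies $Ne(z)=ze(z)$. Hence $(A-z)Xe(z)=0$. Since $\mathbb{C}\setminus\sigma(A)$ is dense, $Xe=Xe(0)=0$. The same applies to $E(\omega)e$ in place of $e$. Thus $e$ is orthogonal to all the vectors $E(\omega)X^*y$, and $e=0$.

\textsc{Step} 2. \textit{The operator $G=X^*X$ commutes with $N$.}

Lemma \ref{meas}(i) gives $\sum_{j=1}^rB_jXZ^{-j}=rX$. Multiplying on the left by $X^*$ and using Step 1, we obtain
\[
p(\Phi)G=0,\quad\text{where}\quad p(\zeta)=\zeta+\dots+\zeta^r-r,\quad\Phi(S)=N^*S(N^*)^{-1}.
\]
The only root of $p$ in the closed unit disc is $1$, and $p'(1)\neq0$. The other roots are simple too, because the derivative of $(\zeta-1)p(\zeta)=\zeta^n-n\zeta+r$ vanishes only on $\mathbb{T}$. Hence $G=\sum_\rho G_\rho$, where $\rho$ runs over the roots of $p$ and $\Phi(G_\rho)=\rho G_\rho$. By the Fuglede--Putnam theorem, $N^*G_\rho=\rho G_\rho N^*$ implies $NG_\rho=\bar\rho G_\rho N$. Taking adjoints, we get $\Phi(G_\rho^*)=\rho^{-1}G_\rho^*$. Now $\sum_\rho G_\rho=\sum_\rho G_\rho^*$, and the eigenspaces of $\Phi$ are linearly independent. So $G_\rho=0$ for $|\rho|>1$, and $\Phi(G)=G$. As $G$ is selfadjoint, it commutes with both $N^*$ and $N$.

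\textsc{Step} 3. By Step 2, $\overline{\ran G}$ reduces $N$. The partial isometry in the polar decomposition of $X$ carries the restriction of $N$ to this subspace unitarily onto the restriction of $A$ to $\overline{\ran X}=\overline{\ran M(J)}$. Thus the subspaces $\mathcal{M}_k=\overline{\ran M([1/k,k])}$, $k\geq2$, form an increasing sequence of invariant subspaces on which $A$ is normal. An invariant subspace of a normal operator is reducing if the restriction is normal. Hence each $\mathcal{M}_{k+1}\ominus\mathcal{M}_k$ is invariant for $A$, with normal restriction. By Lemma \ref{meas}(ii), $\bigcup_k\mathcal{M}_k$ is dense in $(\ker A)^\perp$. Therefore $A$ is an orthogonal sum of normal operators.
\end{proof}

\section{A characterization of normality}

We return to equation \eqref{one}, with no assumption on the spectrum. The plan is to show that $(A^{*N}A^N)^{1/N}$ converges to $A^*A$ in norm when the range of $A$ is dense. We start with a maximum principle; a similar extremal argument appears in \cite{two}.

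\begin{lemma}\label{max}
Let $m\geq n\geq2$, and let $a_0=0,a_1,\dots,a_m$ be real numbers such that $na_{k+1}\leq(n-1)a_k+a_{k+n}$ for $0\leq k\leq m-n$. Then $a_1\leq a_k/k$ for some $k$ with $m-n<k\leq m$.
\end{lemma}

\begin{proof}
Let $k$ be the largest index in $\{1,\dots,m\}$ at which $a_k/k$ attains its maximum $\gamma$. If $k\leq m-n$, then
\[
nk\gamma\leq(n-1)a_{k-1}+a_{k+n-1}<\big((n-1)(k-1)+k+n-1\big)\gamma=nk\gamma,
\]
which is impossible.
\end{proof}

\begin{lemma}\label{twos}
Let $A$ be a contraction with dense range which satisfies \eqref{one} for some $n\geq2$. For $N>n$, let $E_N$ be the spectral measure of $X_N=(A^{*N}A^N)^{1/N}$. If $\lambda\in[0,1]$ and $\|x\|=1$, then:
\begin{itemize}
\item[(i)] $\|Ax\|^2\leq\lambda^{N/(N+n)}$ for $x\in\ran E_N([0,\lambda])$;
\item[(ii)] $\|Ax\|^2\geq\lambda^{N/(N-n)}$ for $x\in\ran E_N((\lambda,1])$.
\end{itemize}
\end{lemma}

\begin{proof}
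(i) We may assume $Ax\neq0$. Since $\ker A^n=\ker A$, all the vectors $A^kx$ are nonzero. The sequence $a_k=\log\|A^kx\|^2$ is nonincreasing, and by \eqref{para} it satisfies the hypothesis of Lemma \ref{max} with $m=N+n$. Hence $a_1\leq a_N/(N+n)$, while $a_N\leq N\log\lambda$.

(ii) Let $A=U|A|$ and $A^n=V|A|^n$ be the polar decompositions. Then
\[
|A|U^*A^{*(n-1)}=A^{*n}=|A|\,|A|^{n-1}V^*.
\]
The ranges of $U^*$ and $|A|^{n-1}$ are orthogonal to $\ker|A|$, so $U^*A^{*(n-1)}=|A|^{n-1}V^*$. As $A$ has dense range, $U^*$ is an isometry. H\"older's inequality now gives
\begin{equation}\label{dual}
\|A^{*(n-1)}w\|^n=\||A|^{n-1}V^*w\|^n\leq\|A^{*n}w\|^{n-1}\|w\|,\qquad w\in\hh.
\end{equation}
We may assume $\lambda>0$. Put $v=A^NX_N^{-N}x$, the inverse being taken on $\ran E_N((\lambda,1])$. Then $A^{*N}v=x$ and $\|v\|^2\leq\lambda^{-N}$. The sequence $a_k=\log\|A^{*(N-k)}v\|^2$, $0\leq k\leq N$, is nondecreasing, and by \eqref{dual} it satisfies the hypothesis of Lemma \ref{max} with $m=N$. Hence
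\[
a_1\leq\frac{a_N}{N-n}\leq-\frac{N}{N-n}\log\lambda.
\]
It remains to note that $1=\langle A^{*(N-1)}v,Ax\rangle\leq e^{a_1/2}\|Ax\|$.
\end{proof}

The next lemma turns such estimates into a bound in norm. Its last step, a partition of the spectrum, follows an idea from \cite{ando}.

\begin{lemma}\label{nest}
Let $X$ and $Y$ be positive contractions and $0<\delta<1$. Let $P_\lambda$ be the spectral projection of $X$ for $(-\infty,\lambda]$, and $P_\lambda^\perp=I-P_\lambda$. Suppose that
\begin{equation}\label{nst}
P_\lambda YP_\lambda\leq(\lambda+\delta)P_\lambda,\qquad
P_\lambda^\perp YP_\lambda^\perp\geq(\lambda-\delta)P_\lambda^\perp,\qquad\lambda\in[0,1].
\end{equation}
Then, for every $m\in\mathbb{N}$,
\[
\|X-Y\|\leq\delta+\frac1m+\frac{10m}{\sqrt{\log(1/\delta)}}.
\]
\end{lemma}

\begin{proof}
Clearly \eqref{nst} holds for all real $\lambda$. Put $\ell=\log(1/\delta)$, and let $f(t)=1/(\ell t)$ on $[\delta,1]$ and $f=0$ elsewhere. Then $\int f=1$ and $\int(t+\delta)f(t)^2dt\leq2/\ell$. For a unit vector $x$ put
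\[
u_\lambda=f(X-\lambda)x\in\ran P_\lambda^\perp,\qquad v_\lambda=f(\lambda-X)x\in\ran P_\lambda.
\]
Their Fourier transforms in $\lambda$ are $\hat f(-s)e^{-isX}x$ and $\hat f(s)e^{-isX}x$. Since $|\hat f(-s)|=|\hat f(s)|$, Plancherel's theorem gives
\[
\int_{\mathbb R}\langle Yu_\lambda,u_\lambda\rangle\,d\lambda=\int_{\mathbb R}\langle Yv_\lambda,v_\lambda\rangle\,d\lambda.
\]
Together with the spectral theorem for $X$, this implies
\begin{multline}\label{sum}
\int_{\mathbb R}\langle(Y-\lambda+\delta)u_\lambda,u_\lambda\rangle\,d\lambda
+\int_{\mathbb R}\langle(\lambda+\delta-Y)v_\lambda,v_\lambda\rangle\,d\lambda\\
=2\int(t+\delta)f(t)^2dt\leq\frac4\ell.
\end{multline}
Both integrands on the left are nonnegative by \eqref{nst}.

Suppose now that $x\in\ran P_\mu$, where $\mu\in[0,1]$. Then $u_\lambda\in\ran P_\mu$ and $x=\int_{-1}^\mu u_\lambda\,d\lambda$. For $-1\leq\lambda\leq\mu$, the operator $S_\lambda=P_\lambda^\perp(Y-\lambda+\delta)P_\lambda^\perp$ satisfies $0\leq S_\lambda\leq3I$ and $P_\mu^\perp Yu_\lambda=P_\mu^\perp S_\lambda u_\lambda$. By \eqref{sum},
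\[
\|P_\mu^\perp Yx\|\leq\int_{-1}^\mu\|S_\lambda u_\lambda\|\,d\lambda
\leq\Big(6\int_{-1}^\mu\langle S_\lambda u_\lambda,u_\lambda\rangle\,d\lambda\Big)^{1/2}\leq\frac5{\sqrt\ell}.
\]
Finally, put $Q_1=P_{1/m}$ and $Q_j=P_{j/m}-P_{(j-1)/m}$ for $2\leq j\leq m$. Then
\[
Y-X=\sum_{j=1}^mQ_j(Y-X)Q_j+2\re\sum_{j=1}^mP_{j/m}^\perp YQ_j.
\]
The first sum has norm at most $\delta+1/m$ by \eqref{nst}. The second term has norm at most $10m/\sqrt\ell$.
\end{proof}

\begin{theorem}\label{dense}
Let $n\geq2$ and $A\in\bh$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $A^{*n}A^n=(A^*A)^n$ and $\ker A^*\subset\ker A$;
\item[(ii)] $A$ is normal.
\end{itemize}
In particular, a solution of \eqref{one} with dense range is normal.
\end{theorem}

\begin{proof}
Only (i)$\Rightarrow$(ii) needs proof. The subspace $\ker A^*$ reduces $A$, and $A$ vanishes on it. So we may assume that $A$ has dense range, and also that $\|A\|\leq1$. Put $H=A^*A$ and $X_N=(A^{*N}A^N)^{1/N}$. The functions $\lambda^{N/(N\pm n)}$ tend to $\lambda$ uniformly on $[0,1]$. By Lemmas \ref{twos} and \ref{nest}, $\|X_N-H\|\to0$.

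Let $0\leq s<t\leq1$, and let $\varphi,\psi\colon[0,1]\to[0,1]$ be continuous functions supported in $[0,s]$ and $[t,1]$, respectively. Then
\[
t^{N/2}\|\psi(X_N)A\varphi(X_N)\|\leq\|A^{N+1}\varphi(X_N)\|\leq\|A^N\varphi(X_N)\|\leq s^{N/2}.
\]
Letting $N\to\infty$, we get $\psi(H)A\varphi(H)=0$. Hence $F_sA=F_sAF_s$, where $F_s$ is the spectral projection of $H$ for $(s,1]$. It follows that
\[
HF_s-A^*F_sA=|(I-F_s)AF_s|^2.
\]
Since $H^j=\int_0^1js^{j-1}F_s\,ds$ in the weak sense, we obtain
\begin{equation}\label{gap}
\langle(H^{j+1}-A^*H^jA)x,x\rangle=\int_0^1js^{j-1}\|(I-F_s)AF_sx\|^2ds,\qquad j\geq1.
\end{equation}
Thus $A^*H^jA\leq H^{j+1}$, and by induction $A^{*j}A^j\leq H^j$. Equation \eqref{one} now gives
\[
H^n=A^*(A^{*(n-1)}A^{n-1})A\leq A^*H^{n-1}A\leq H^n.
\]
So the integral in \eqref{gap} vanishes for $j=n-1$ and every $x$. As $F_s$ is strongly right continuous, $(I-F_s)AF_s=0$ for all $s$. Therefore $A$ commutes with every $F_s$, and hence with $H$. This means that $(A^*A-AA^*)A=0$. Since the range of $A$ is dense, $A$ is normal.
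\end{proof}

\begin{rem}
Without the kernel inclusion, $A$ need not even be quasinormal \cite[Example 5.5]{jjs}. Boundedness is also needed, as the unbounded bilateral shifts constructed in \cite{single} show. Finally, the equation in Theorem \ref{dense} cannot be weakened to the inequality of Theorem \ref{zero}. An invertible bilateral shift with strictly increasing positive weights satisfies $A^{*n}A^n\geq(A^*A)^n$ for all $n$ and is not normal.
\end{rem}

\end{document}
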